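\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[The Stein-Wainger oscillatory integral]{A short proof of the sharp bound for the Stein-Wainger oscillatory integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 42A50; Secondary 42A45}

\begin{abstract}
Parissis proved that the supremum of
$$\bigg|p.v.\int_\re e^{iP(t)}\frac{dt}{t}\bigg|$$
over real polynomials $P$ of degree at most $d$ is comparable to $\log d$. We give a short proof of both inequalities. The lower bound comes from the polynomial $(1+t/d)^d$. The upper bound comes from an integration by parts and the maximum modulus principle, with no induction on the degree. The same arguments show that the supremum is asymptotic to $2\log d$.
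\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq2$ and write $\Pd$ for the set of real polynomials in one variable whose degree does not exceed $d$. We are interested in how large
$$I(P)=\bigg|p.v.\int_\re e^{iP(t)}\frac{dt}{t}\bigg|
=\lim_{\substack{\epsilon\to0\\ R\to\infty}}\bigg|\int_{\epsilon\leq|t|\leq R}e^{iP(t)}\frac{dt}{t}\bigg|$$
can be when $P\in\Pd$.

Stein and Wainger \cite{SW} discovered that $I(P)$ has a bound which does not involve the coefficients of $P$. Their basic tool is van der Corput's lemma. We need only its first derivative case, in the following form.

\begin{proposition}[van der Corput]\label{vdc}
Let $P$ be a real polynomial. If $tP'(t)$ is monotonic and $|tP'(t)|\geq\lambda>0$ on $[u,v]$, then
$$\bigg|\int_u^v e^{iP(t)}\frac{dt}{t}\bigg|\leq\frac{2}{\lambda}.$$
\end{proposition}

\begin{proof}
The integrand is $-ig\,(e^{iP})'$, where $g(t)=1/(tP'(t))$ is monotonic and of one sign. Integration by parts bounds the integral by
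$|g(u)|+|g(v)|+|g(v)-g(u)|=2\max(|g(u)|,|g(v)|)$.
\end{proof}

Near the origin we pair $t$ with $-t$ instead. If $M\geq1$ and $|P'|\leq M$ on $[-1,1]$, then $|e^{iP(t)}-e^{iP(-t)}|\leq2\min(Mt,1)$ for $0\leq t\leq1$. Hence, for $0<\epsilon<r\leq1$,
\begin{equation}\label{near}
\bigg|\int_{\epsilon\leq|t|\leq r}e^{iP(t)}\frac{dt}{t}\bigg|\leq2\int_0^1\min(Mt,1)\frac{dt}{t}=2+2\log M.
\end{equation}
These two observations also show that the limit defining $I(P)$ exists.

The dependence on $d$ was determined by Parissis \cite{P}, who thereby confirmed a conjecture of Carbery, Wainger and Wright. Our purpose is to give a simpler proof of his result.

\begin{theorem*}[Parissis]
For some absolute constants $c_1,c_2>0$ and every $d\geq2$,
$$c_1\log d\leq\sup_{P\in\Pd}\bigg|p.v.\int_\re e^{iP(t)}\frac{dt}{t}\bigg|\leq c_2\log d.$$
\end{theorem*}

In \cite{P} the lower bound is obtained by convolving a piecewise linear function with a polynomial kernel. The approximation error is split into seven integrals, and the tail is treated by van der Corput's lemma of high order, with a constant linear in the order. The upper bound is an induction which halves the degree. Each step uses a dyadic decomposition and Vinogradov's sublevel set estimate, which is proved by Lagrange interpolation. Papadimitrakis and Parissis \cite{PP} shortened the inductive step by means of their logarithmic measure lemma, which in turn rests on a more delicate interpolation argument.

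Here the lower bound is a direct computation with $(1+t/d)^d$. For the upper bound we normalize the size of $P'$ rather than the coefficients of $P$. One application of the maximum modulus principle then controls the entire sublevel set of $P'$, and it replaces the induction, the dyadic decomposition and the interpolation.

\begin{remark}
The proof gives $c_1=1/5$ and $c_2=30$, and the upper bound holds for all the truncated integrals. In Section \ref{constant}, which is not needed for the Theorem, we show that the supremum equals $2\log d+O(\log\log d)$ as $d\to\infty$.
\end{remark}

\begin{notation}
The \emph{contribution} of a set is the modulus of the integral of $e^{iP(t)}/t$ over that set, taken as a principal value or an improper integral where necessary. Absolute constants whose values do not matter are all written $c$.
\end{notation}

\section{Acknowledgements}

Several ideas below are borrowed. The splitting of the integral according to the sizes of $|t|$ and $|P'(t)|$, and the treatment of the part where $|P'|>d$, follow \cite{P} and \cite{PP}. The function $f$ in the proof of Lemma \ref{sublevel} is a variant, with a sign inserted in the Cauchy integral, of the classical extremal function for the analytic capacity of a subset of the line; see Pommerenke \cite{Po}. The way it is combined with the maximum principle is that of the Bernstein-Walsh lemma \cite[\S5.5]{R}. Phases which vanish on one side of the origin and are convex on the other are used by Zhang and Zhu \cite{ZZ} to obtain lower bounds in classes of smooth functions, and our polynomial examples work by the same mechanism.

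\section{The lower bound in the Theorem}\label{lower}

We look for a phase which is small on a long interval to the left of the origin, but which starts to grow at once on the right. The following one will do.

\begin{proposition}\label{example}
If $P(t)=(1+t/d)^d$, then $I(P)\geq\log(2d)-10$.
\end{proposition}

\begin{proof}
Since $|P'|\leq e$ on $[-1,1]$, this interval contributes at most $4$, by \eqref{near}. On each of the half-lines $t\geq1$ and $t\leq-2d$, the function $tP'(t)=t(1+t/d)^{d-1}$ is monotonic and has modulus at least $1$. By Proposition \ref{vdc}, each of them contributes at most $2$. On the remaining interval the integral of $1/t$ is $-\log(2d)$, and
$$\bigg|\int_{-2d}^{-1}\big(e^{iP(t)}-1\big)\frac{dt}{t}\bigg|\leq\int_{-2d}^0|P(t)|\,dt=\frac{2d}{d+1}<2.$$
The errors add up to at most $10$.
\end{proof}

For small $d$ we use $P(t)=t$, for which $I(P)=\pi$. Altogether,
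$$\sup_{P\in\Pd}I(P)\geq\max(\pi,\log d-10)\geq\tfrac15\log d.$$

\section{The upper bound in the Theorem}\label{upper}

We shall bound the quantity
$$K_d=\sup_{P\in\Pd,\ 0<\epsilon<R}\bigg|\int_{\epsilon\leq|t|\leq R}e^{iP(t)}\frac{dt}{t}\bigg|.$$
The integral vanishes when $P$ is constant, so let $P$ be nonconstant. Replacing $P(t)$ by $P(rt)$ with $r>0$ amounts to changing $\epsilon$ and $R$. Since $r\max_{|z|\leq r}|P'(z)|$ increases continuously from $0$ to $\infty$, we may assume that
\begin{equation}\label{norm}
\max_{z\in\co,\,|z|\leq1}|P'(z)|=2d.
\end{equation}
Fix a point $a$ with $|a|\leq1$ and $|P'(a)|=2d$. Let $I_1$, $I_2$ and $I_3$ be the contributions of the parts of $\{\epsilon\leq|t|\leq R\}$ on which, respectively,
$$|t|\leq1;\qquad |t|>1\ \text{ and }\ |P'(t)|>d;\qquad |t|>1\ \text{ and }\ |P'(t)|\leq d.$$

By \eqref{near} and \eqref{norm},
\begin{equation}\label{I1}
I_1\leq2+2\log(2d).
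\end{equation}

Next, the nonzero polynomials $P'-d$, $P'+d$ and $(tP')'$ have at most $3(d-1)$ zeros in all. Cutting at these zeros, we divide the second part into fewer than $3d$ intervals, on each of which $tP'(t)$ is monotonic and $|tP'(t)|\geq d$. Proposition \ref{vdc} gives
\begin{equation}\label{I2}
I_2\leq3d\cdot\frac2d=6.
\end{equation}

For $I_3$ we use no cancellation. We need only the following sublevel set estimate, which is proved at the end of the section.

\begin{lemma}\label{sublevel}
Let $h$ be a polynomial of degree less than $d$. Suppose that $|h|\leq1$ on a compact set $E\subset\re$, and that $|h(a)|\geq2$ for some $a\in\co$. Then
$$\int_E\frac{dt}{|t-a|}\leq2\log(4d)+\pi.$$
\end{lemma}

Take $h=P'/d$ and $E=\{t\in\re:1\leq|t|\leq R,\ |P'(t)|\leq d\}$. Because $|t-a|\leq|t|+1$, we get
\begin{equation}\label{I3}
I_3\leq\int_E\frac{dt}{|t|}\leq\int_E\bigg(\frac1{|t-a|}+\frac1{t^2}\bigg)dt\leq2\log(4d)+\pi+2.
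\end{equation}
Adding \eqref{I1}, \eqref{I2} and \eqref{I3}, we conclude that
\begin{equation}\label{final}
K_d\leq4\log d+18\leq30\log d.
\end{equation}

\begin{proof}[Proof of Lemma \ref{sublevel}]
Note that $a\notin E$. The function
$$F(z)=\int_E\frac{\sgn(t-\RE a)}{t-z}\,dt$$
is holomorphic in $\co\setminus E$ and is $O(1/|z|)$ at infinity. For $z=x+iy\notin E$,
$$\int_E\bigg|\IM\frac1{t-z}\bigg|\,dt=\int_E\frac{|y|}{(t-x)^2+y^2}\,dt\leq\pi.$$
It follows that $|\IM F|\leq\pi$, and also that
\begin{equation}\label{reF}
\int_E\frac{dt}{|t-a|}\leq\int_E\bigg|\RE\frac1{t-a}\bigg|\,dt+\pi=\RE F(a)+\pi.
\end{equation}

Since $|\IM F|\leq\pi$, the function $w=e^{F/2}$ has nonnegative real part. Therefore
$$f=\frac{w-1}{w+1}$$
is holomorphic in $\co\setminus E$, satisfies $|f|\leq1$, and is $O(1/|z|)$ at infinity. Thus $hf^d$ tends to $0$ at infinity, and the upper limit of $|hf^d|$ at each point of $E$ is at most $1$. By the maximum modulus principle $|hf^d|\leq1$ in $\co\setminus E$. In particular $|f(a)|^d\leq1/2$, and so
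$$\frac12\leq|1-f(a)^d|\leq d\,|1-f(a)|=\frac{2d}{|w(a)+1|}\leq\frac{2d}{|w(a)|}.$$
Hence $\RE F(a)=2\log|w(a)|\leq2\log(4d)$, and \eqref{reF} gives the lemma.
\end{proof}

The proof of the Theorem is now complete.

\section{The asymptotic constant in the Theorem}\label{constant}

A small change in each of the two arguments makes the leading terms agree.

\begin{proposition}
For every $d\geq3$,
$$2\log d-c\leq\sup_{P\in\Pd}I(P)\leq K_d\leq2\log d+4\log\log d+c.$$
\end{proposition}

\begin{proof}
For the first inequality we repeat Section \ref{lower} with
$$P(t)=\frac{U_d(1+t/d^2)}{d+1},\qquad\text{where}\quad U_d(\cos\theta)=\frac{\sin((d+1)\theta)}{\sin\theta}.$$
The Chebyshev polynomial $U_d$ is even or odd, has its $d$ zeros in $(-1,1)$, and satisfies $U_d(1)=d+1$ and $U_d'(1)=d(d+1)(d+2)/3$. Thus
$$P(t)=\prod_{k=1}^d(1+s_kt),\qquad s_k>0,\qquad\sum_{k=1}^ds_k=\frac{d+2}{3d}\in\big[\tfrac13,1\big].$$
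Consequently $|P'|\leq e$ on $[-1,1]$, while on $[0,\infty)$ the function $P'$ is increasing and at least $1/3$. Also $|P'(-2d^2-t)|=|P'(t)|$. By \eqref{near} and Proposition \ref{vdc}, the sets $[-1,1]$, $[1,\infty)$ and $(-\infty,-2d^2]$ contribute at most $c$. The interval $[-2d^2,-d^2]$ contributes at most $\log2$. For $-d^2\leq t\leq-1$, write $1+t/d^2=\cos\theta$. Then $\sin^2\theta\geq1-\cos\theta=|t|/d^2$, so $|P(t)|\leq|t|^{-1/2}$. The integral over $[-d^2,-1]$ therefore differs from $-2\log d$ by at most $2$, and $I(P)\geq2\log d-c$.

For the last inequality we return to Section \ref{upper}, where $I_2+I_3\leq2\log d+c$, and improve \eqref{I1}. Let $m=\lceil\log_2d\rceil$ and let $Q$ consist of the terms of $P$ of degree at most $m$. By \eqref{norm} and Cauchy's estimates, every coefficient of $P-Q$ has modulus at most $2d$. Hence
$$|P(t)-Q(t)|\leq2d\sum_{k>m}|t|^k\leq4|t|\qquad\text{for }|t|\leq\tfrac12.$$
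We replace $P$ by $Q$ for $|t|\leq1/2$ and estimate trivially for $1/2<|t|\leq1$. Using \eqref{final} in degree $m$, we obtain
$I_1\leq K_m+4+2\log2\leq4\log\log d+c$.
\end{proof}

\end{document}
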